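\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Maslov and Morse indices as a count of poles]
{The Maslov and Morse indices on $\R$ as a count of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Schr\"odinger operators on $\R$ whose symmetric matrix potential tends to
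non-negative endstates with a finite first moment, Howard, Latushkin and
Sukhtayev showed that the Morse index is minus a Maslov index. We give a short,
self-contained proof that uses only the equation at $\lambda=0$: both indices
count the poles of one solution of a matrix Riccati equation. Singular
endstates, zero eigenvalues and zero-energy resonances are all covered by the
same argument.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Our subject is the eigenvalue problem
\begin{equation}\label{main}
Hy:=-y''+V(x)y=\lambda y,\qquad \dom(H)=H^2(\R),
\end{equation}
together with its convective version, for $s\in\R$,
\begin{equation}\label{main_s}
H_sy:=-y''+sy'+V(x)y=\lambda y,\qquad \dom(H_s)=H^2(\R).
\end{equation}
Here $V$ is a continuous function with values in the real symmetric
$n\times n$ matrices, and the hypotheses are those of Howard, Latushkin and
Sukhtayev \cite{HLS16}.

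\medskip\noindent
{\bf (A1)} $V(x)\to V_\pm$ as $x\to\pm\infty$, and
$\int_0^\infty(1+x)\,|V(\pm x)-V_\pm|\,dx<\infty$.

\medskip\noindent
{\bf (A2)} $V_\pm\ge0$. We write $B_\pm$ for the non-negative square roots of
$V_\pm$.

\medskip

The Morse index $\Mor(H)$ is the number of negative eigenvalues of $H$, counted
with multiplicity. When $n=1$, Sturm's theory obtains it from the zeros of a
solution of
\begin{equation}\label{zero}
y''=V(x)y.
\end{equation}
For systems this role is played by the Maslov index \cite{A67,A85}, which was
applied to solitary waves in \cite{BJ95,CH07} and to unequal endstates in
\cite{HLS16}. The purpose of this note is to prove the main theorem of
\cite{HLS16} by elementary means. Its statement requires some terminology.

\begin{definition}
For $u_i,v_i\in\R^n$, set
$\omega\big(\binom{u_1}{v_1},\binom{u_2}{v_2}\big)=(u_1,v_2)-(v_1,u_2)$.
An $n$-dimensional subspace of $\R^{2n}$ is {\it Lagrangian} if $\omega$
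vanishes on it. A {\it frame} for it is a $2n\times n$ matrix $\binom XY$ whose
columns form a basis. The subspace with frame $\binom IS$ is denoted $\gr(S)$;
it is Lagrangian exactly when $S$ is symmetric.
\end{definition}

The subspaces to be compared are
\begin{equation}\label{spaces}
\begin{aligned}
\ell^-(x)&=\Big\{\tbinom{y(x)}{y'(x)}:\ y\text{ solves \eqref{zero} and is
bounded on }(-\infty,0]\Big\},\\
\ell^+_{\mathbf R}&=\gr(-B_+).
\end{aligned}
\end{equation}
These are the spaces $\ell^-(x;0)$ and $\ell^+_{\mathbf R}(0)$ of \cite{HLS16}.
For the second this is immediate. The first is specified there by $n$
independent solutions of the form $e^{\sqrt{\nu_j}\,x}(r_j+o(1))$,
$x\to-\infty$, with $V_-r_j=\nu_jr_j$. Such solutions are bounded on
$(-\infty,0]$, and Lemma \ref{ends} shows that our $\ell^-(x)$ has dimension
$n$, so the two descriptions agree. As in \cite{HLS16}, $\bar\Gamma_0$ stands
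for the compactified line $[-\infty,+\infty]$, traversed from left to right at
$\lambda=0$. The Maslov index is defined in Section \ref{maslov_section}, with
the sign and endpoint conventions of \cite{HLS16}.

\begin{theorem}[Howard--Latushkin--Sukhtayev]\label{main_theorem}
Under (A1) and (A2), $\ell^-$ extends to a continuous path of Lagrangian
subspaces on $\bar\Gamma_0$, and
\[
\Mor(H)=-\Mas(\ell^-,\ell^+_{\mathbf R};\bar\Gamma_0).
\]
\end{theorem}

\begin{remark}
The proof runs as follows. Away from finitely many points,
$\ell^-(x)=\gr(S(x))$ with $S'=V-S^2$. At each exceptional point $S$ has a
simple pole whose residue is an orthogonal projection. Let $N$ be the total rank
of these residues. Completing the square in the quadratic form of $H$ gives
$\Mor(H)\le N$, and explicit test functions give $\Mor(H)\ge N$. On the other
side, $\tr\arctan S$ jumps by $N\pi$ in total, and together with
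$S(\pm\infty)\ge-B_+$ this says that the Maslov index is $-N$.
\end{remark}

The companion result of \cite{HLS16} follows by a change of variables.

\begin{theorem}[Howard--Latushkin--Sukhtayev]\label{main_theorem_s}
Assume (A1) and (A2), fix $s\in\R$, and let $\ell^-$ and $\ell^+_{\mathbf R}$ be
the subspaces associated with \eqref{main_s} (see Section
\ref{convection_section}). Then
$\Mor(H_s)=-\Mas(\ell^-,\ell^+_{\mathbf R};\bar\Gamma_0)$.
\end{theorem}

\begin{remark}
The proof in \cite{HLS16} applies homotopy invariance to a rectangle in the
$x$-$\lambda$ plane. It needs ODE estimates uniform in $\lambda$, monotonicity
in $\lambda$, asymptotics as $\lambda\to-\infty$, and a limiting argument in
several cases. The revised version \cite{HLS18} assumes $V_\pm>0$. For
$V_\pm>0$, the identity $\Mor(H)=N$ is due to Beck et al.\ \cite{BCJLMS18}, who
pass to the limit from half-lines. Howard \cite{H20}, Yang and Xing \cite{YX25},
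and Ou and Zhang \cite{OZ26} move between $N$ and the Maslov index by means of
H\"ormander's index, the last two papers starting from the spectral flow formula
of \cite{HPWX20}. These are the works closest to ours, and strict versions of
the inequalities $S(\pm\infty)\ge-B_+$ appear in \cite{YX25,OZ26}. They allow
more general operators, but their Maslov index formulas assume hyperbolic
endstates, which here means $V_\pm>0$.

Our proof of Theorem \ref{main_theorem} never varies $\lambda$ or the operator.
It does not use homotopy invariance of the Maslov index, crossing forms,
Fredholm theory, the H\"ormander or triple index, or the index theorem on bounded
intervals. From spectral theory it takes only the min-max principle.
\end{remark}

\begin{remark}
The individual devices have a long history. Lemma \ref{levinson} is a case of
Levinson's theorem \cite{L48}, which we prove directly, and sorting solutions by
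growth rate is also the idea of the appendix of \cite{HLS16}. Completing the
square (Picone's identity) and testing with broken solutions are classical in
the calculus of variations; see \cite{K95}, and \cite{M63,O67} for the index
theorem on bounded intervals. Poles of Riccati solutions were related to the
Maslov index by Beck and Malham \cite{BM15} and McCauley \cite{Mc15}. Formulas
such as \eqref{winding} are standard; compare \cite{CLM94,ESS21}.
\end{remark}

{\it Plan of the paper.} Section \ref{ODEsection} describes $S$ at infinity and
at its poles, and Section \ref{maslov_section} expresses the Maslov index through
a determinant. Theorem \ref{main_theorem} is proved in Section
\ref{schrodinger_section} and Theorem \ref{main_theorem_s} in Section
\ref{convection_section}. Section \ref{example_section} contains an example.

\section{ODE Preliminaries}\label{ODEsection}

One asymptotic lemma will serve for both ends of the line.

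\begin{lemma}\label{levinson}
Let $E_1,\dots,E_m$ be the projections of an orthogonal decomposition of
$\R^d$. Given distinct pairs $(a_k,b_k)\in\R^2$, set $\gamma_k(x)=a_k+b_k/x$ and
$e_k(x)=e^{a_kx}x^{b_k}$. Let $\mathcal R$ be a continuous, integrable matrix
function on $[1,\infty)$. Then every linear space of solutions of
\[
\p'=\Big(\sum_k\gamma_k(x)E_k+\mathcal R(x)\Big)\p
\]
has a basis of the form $\p_j=e_{k(j)}(x)(c_j+o(1))$, $x\to\infty$, in which the
vectors $c_j\in\ran E_{k(j)}$ are linearly independent.
\end{lemma}

\begin{proof}
Order the indices so that $\gamma_k-\gamma_{k+1}\ge\eta/x$ for some $\eta>0$ and
all large $x$. For a solution $\p\ne0$, let $h_k=\sum_{i\le k}|E_i\p|^2/|\p|^2$.
For $0<k<m$ and large $x$, the quotient rule gives
\[
h_k'\ge\frac{2\eta}{x}\,h_k(1-h_k)-2|\mathcal R|.
\]
Hence $h_k+2\int_1^x|\mathcal R|$ is bounded and eventually non-decreasing, so
$h_k$ converges. The limit is $0$ or $1$, because $1/x$ is not integrable. Since
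$h_0=0$ and $h_m=1$, there is a $k$ with $|E_k\p|/|\p|\to1$. Then
$z=E_k\p/e_k$ satisfies $|z'|\le2|\mathcal R||z|$ for large $x$, so it has a
non-zero limit $c$. Thus $\p=e_k(c+o(1))$ with $0\ne c\in\ran E_k$.

In a given space of solutions, let $L_k$ be the subspace of those that are
$O(e_k)$, and let $L_{m+1}=\{0\}$. As $e_{k+1}=o(e_k)$, we have shown that $L_1$
is the whole space and that $\p\mapsto\lim\p/e_k$ is a linear map
$L_k\to\ran E_k$ with kernel $L_{k+1}$. It remains to choose, for each $k$, a
basis of a complement of $L_{k+1}$ in $L_k$.
\end{proof}

\begin{lemma}\label{ends}
Under (A1) and (A2), each $\ell^-(x)$ is Lagrangian, and $\ell^-(x)=\gr(S(x))$
for large $|x|$. The limits $S(\pm\infty)$ exist and satisfy
$S(\pm\infty)\ge-B_+$.
\end{lemma}

\begin{proof}
The Wronskian $(y_1,y_2')-(y_1',y_2)$ of two solutions of \eqref{zero} is
constant. Call an $n$-dimensional space of solutions Lagrangian if the Wronskian
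vanishes on it. We prove two statements.
\begin{itemize}
\item[(a)] For large $x$, the Cauchy data of any Lagrangian space of solutions
form a graph $\gr(S(x))$, and $S(+\infty)$ exists and is $\ge-B_+$.
\item[(b)] The solutions bounded on $[0,\infty)$ form a Lagrangian space, and
for this space $S(+\infty)=-B_+$.
\end{itemize}
These suffice. Applied to $V(-x)$, (b) shows that $\ell^-$ is Lagrangian with
$S(-\infty)=B_-\ge0\ge-B_+$, and then (a) applies to $\ell^-$.

We begin with a Liouville transformation. Let $\Pi$ be the orthogonal projection
onto $\ker B_+$, and for $x\ge1$ set
\[
K=B_++\frac{\Pi}{2x},\qquad G=K^{-1/2},\qquad
\p=\binom uv=\binom{G^{-1}y}{Gy'-G'y}.
\]
The matrix $G$ is constant on $\ran B_+$ and equals $\sqrt{2x}$ on $\ker B_+$,
so $G''=V_+G-G^{-3}$. The Wronskian becomes $\omega(\p_1,\p_2)$, and \eqref{zero}
becomes
\[
u'=Kv,\qquad v'=Ku+G(V-V_+)Gu.
\]
Since $|G|^2=O(x)$, the matrix $G(V-V_+)G$ is integrable by (A1). The
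eigenvectors of
$\left(\begin{smallmatrix}0&K\\K&0\end{smallmatrix}\right)$ are the constant
vectors $\binom{r}{\sigma r}$ with $\sigma=\pm1$ and $B_+r=\beta r$. So Lemma
\ref{levinson} applies, and the factor $e_k$ belonging to such a vector is
$e^{\sigma\beta x}$ if $\beta>0$ and $x^{\sigma/2}$ if $\beta=0$.

(a) Take the basis from Lemma \ref{levinson}, with
$c_j=\binom{r_j}{\sigma_jr_j}$. From $\omega(\p_i,\p_j)=0$ we get
$0=\omega(c_i,c_j)=(\sigma_j-\sigma_i)(r_i,r_j)$. Thus the $r_j$ of one sign are
independent and orthogonal to those of the other sign. So the $r_j$ form a basis
of $\R^n$, and $\Sigma r_j=\sigma_jr_j$ defines a symmetric matrix
$\Sigma\ge-I$. The $c_j$ span $\gr(\Sigma)$, so for large $x$ the $\p_j(x)$ span
the graph of a matrix $\Sigma+o(1)$. Because $y'=G^{-1}v+G^{-1}G'y$, we obtain
\[
S(x)=K^{1/2}(\Sigma+o(1))K^{1/2}+\frac{\Pi}{2x}
\longrightarrow B_+^{1/2}\,\Sigma\,B_+^{1/2}\ge-B_+.
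\]

(b) Apply Lemma \ref{levinson} to the space of all solutions. The $c_j$ now form
an eigenbasis of $\R^{2n}$, so exactly $n$ of them have $\sigma_j=-1$. On the
span of the corresponding solutions, $\p=O(x^{-1/2})$. Hence on this span $y=Gu$
is bounded, the Wronskian vanishes, and (a) holds with $\Sigma=-I$. Any other
solution has a leading term with $\sigma=+1$, so that $|u|\to\infty$. Since
$G^{-1}$ is bounded, $y$ is then unbounded.
\end{proof}

In particular, $\ell^-$ is continuous on $\bar\Gamma_0$. Wherever $\ell^-(x)$ is
a graph we write it as $\gr(S(x))$. If $\binom XY$ is a frame made of solutions,
so that $X'=Y$ and $Y'=VX$, then $S=YX^{-1}$, and therefore
\begin{equation}\label{riccati}
S'=V-S^2.
\end{equation}

\begin{lemma}\label{poles}
Fix $x_0\in\R$, and let $P$ be the orthogonal projection onto
$\{w:\binom0w\in\ell^-(x_0)\}$. Then $Pu=0$ for all $\binom uv\in\ell^-(x_0)$.
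Moreover, $S(x_0+t)$ exists for small $t\ne0$, and
\begin{equation}\label{laurent}
S(x_0+t)=\frac Pt+D+O(t),
\end{equation}
where $D$ is symmetric and $PD=DP=0$.
\end{lemma}

\begin{proof}
Let $Q=I-P$. By the Lagrangian property the first components of vectors in
$\ell^-(x_0)$ lie in $\ran Q$, and by counting dimensions they fill it. So we
can choose a frame of solutions with $X(x_0)=Q$ and $Y(x_0)=P+D$, where $D=QDQ$
is symmetric. At $x_0+t$ we have $(XP)''=VXP=O(t)$, and Taylor's formula gives
\begin{align*}
XP&=tP+O(t^3),& XQ&=Q+tD+O(t^2),\\
YP&=P+O(t^2),& YQ&=D+O(t).
\end{align*}
Multiplying the frame on the right by $Q+P/t$, we find
\[
S=\big(P/t+D+O(t)\big)\big(I+tD+O(t^2)\big)^{-1}=P/t+D+O(t).\qedhere
\]
\end{proof}

By Lemmas \ref{ends} and \ref{poles}, $\ell^-(x)$ fails to be a graph at only
finitely many points $x_j$, the {\it conjugate points}. We denote the
corresponding projections by $P_j$ and put
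\[
N=\sum_j\rank P_j.
\]

\section{The Maslov Index}\label{maslov_section}

We recall the definition used in \cite{HLS16}, which goes back to
\cite{BF98,P96}. Let $\ell_1(t),\ell_2(t)$, $a\le t\le b$, be continuous paths of
Lagrangian subspaces with frames $\binom{X_1}{Y_1}$, $\binom{X_2}{Y_2}$, and set
\[
U=(X_1+iY_1)(X_1-iY_1)^{-1}(X_2-iY_2)(X_2+iY_2)^{-1}.
\]
(In the notation of \cite{HLS16}, $U=-\tilde W$.) A Lagrangian frame satisfies
$(X\pm iY)^*(X\pm iY)=X^tX+Y^tY>0$, so $U$ is well defined and unitary. It is
independent of the frames and continuous in $t$.

\begin{definition}\label{maslov_def}
Choose $a=t_0<\dots<t_l=b$ and $\epsilon_j\in(0,\pi)$ such that
$e^{i\epsilon_j}$ is not an eigenvalue of $U(t)$ for $t\in[t_{j-1},t_j]$. Let
$k(t,\epsilon)$ count, with multiplicity, the eigenvalues $e^{i\theta}$ of $U(t)$
with $0\le\theta<\epsilon$. Then
\[
\Mas(\ell_1,\ell_2;[a,b])
=\sum_{j=1}^l\big(k(t_j,\epsilon_j)-k(t_{j-1},\epsilon_j)\big).
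\]
\end{definition}

Write $\det U(t)=e^{i\alpha(t)}$ with $\alpha$ continuous, and let $\Theta(U)$ be
the sum of the arguments of the eigenvalues of $U$, each taken in $[0,2\pi)$. On
$[t_{j-1},t_j]$, the number $\Theta(U(t))+2\pi k(t,\epsilon_j)$ is the sum of the
arguments taken in $(\epsilon_j,\epsilon_j+2\pi)$. It is therefore continuous,
and differs from $\alpha$ by a constant. Summing over $j$ gives
\begin{equation}\label{winding}
2\pi\Mas(\ell_1,\ell_2;[a,b])=\big[\alpha(t)-\Theta(U(t))\big]_{t=a}^{t=b}.
\end{equation}

If $\ell_1=\gr(S)$ and $\ell_2=\gr(T)$, then $U=\mathcal C(S)\mathcal C(T)^{-1}$,
where $\mathcal C(S)=(I+iS)(I-iS)^{-1}=e^{2i\arctan S}$. So one argument of
$\det U$ is
\[
\Phi(S,T)=2\tr\arctan S-2\tr\arctan T.
\]
The next lemma handles the endpoints, whether or not the subspaces meet there.

\begin{lemma}\label{angles}
If $S\ge T$ are real symmetric matrices, then
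$\Theta(\mathcal C(S)\mathcal C(T)^{-1})=\Phi(S,T)$.
\end{lemma}

\begin{proof}
Fix $T$ and let $\delta=\pi-2\arctan\|T\|>0$. For $0<\theta<\delta$, the matrix
$T_\theta=\tan(\arctan T-\frac\theta2I)$ satisfies $T_\theta<T\le S$. Hence
\[
\mathcal C(S)-e^{-i\theta}\mathcal C(T)=\mathcal C(S)-\mathcal C(T_\theta)
=2i(I-iS)^{-1}(S-T_\theta)(I-iT_\theta)^{-1}
\]
is invertible. So the arguments summed in $\Theta$ all lie in $[0,2\pi-\delta]$,
and $\Theta$ is continuous on the convex set $\{S:S\ge T\}$. On this set
$\Theta-\Phi$ is continuous, takes values in $2\pi\mathbb Z$, and vanishes at
$S=T$.
\end{proof}

\section{Application to Schr\"odinger Operators}\label{schrodinger_section}

As $V$ is bounded, $H$ is self-adjoint, and its form
\[
q(y,z)=\int_\R\big((y',z')+(Vy,z)\big)\,dx,\qquad q(y)=q(y,y),
\]
is continuous on $H^1(\R)$. Call a subspace of $H^1(\R)$ {\it negative} if $q$ is
negative definite on it. By the min-max principle \cite[Section XIII.1]{RS78},
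the rank of the spectral projection of $H$ for $(-\infty,0)$ is the supremum of
the dimensions of negative subspaces. When finite, this rank is $\Mor(H)$. We
show that it equals $N$.

\subsection{Upper Bound on the Morse Index}\label{upper}

Suppose there is a negative subspace of dimension $N+1$. By density we may take
it inside $C_c^\infty(\R)$. It contains some $y\ne0$ satisfying the $N$ linear
conditions $P_jy(x_j)=0$. Away from the $x_j$, equation \eqref{riccati} gives
\[
|y'|^2+(Vy,y)=|y'-Sy|^2+(Sy,y)'.
\]
Since $P_jy(x)=O(x-x_j)$, formula \eqref{laurent} shows that $(Sy,y)$ extends
continuously across each $x_j$. The boundary terms therefore cancel on
integration, and $q(y)\ge0$. This is a contradiction.

\subsection{Lower Bound on the Morse Index}\label{lower}

Let $w=(w_j)$ range over the $N$-dimensional space $\bigoplus_j\ran P_j$. Let
$\phi_j$ solve \eqref{zero} with $\phi_j(x_j)=0$ and $\phi_j'(x_j)=w_j$. Its
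Cauchy data lie in $\ell^-$, so it is bounded at $-\infty$. Fix scalar functions
$\eta_j\in C_c^\infty(\R)$ with $\eta_j(x_i)=\delta_{ij}$, and set
\[
\phi=\sum_j\mathbf 1_{(-\infty,x_j]}\,\phi_j,\qquad \psi=\sum_j\eta_jw_j.
\]
Both depend linearly on $w$, so there is a constant $C>0$ with
$\sup|\phi|^2\le C|w|^2$ and $q(\psi)\le C|w|^2$. The function $\phi$ is
continuous and piecewise $C^2$, and integration by parts gives
\begin{equation}\label{parts}
q(\phi,z)=\sum_j(w_j,z(x_j))\qquad\text{for compactly supported }z\in H^1(\R).
\end{equation}
Also, $\phi(x_j)$ is the first component of a vector in $\ell^-(x_j)$, so
$(w_j,\phi(x_j))=0$ by Lemma \ref{poles}.

Take $L>C^2$ so large that every $\eta_j$ is supported in $(-L,\infty)$. Let
$\chi$ be $0$ on $(-\infty,-2L]$, $1$ on $[-L,\infty)$, and linear in between. By
\eqref{parts}, $q(\chi\phi,\psi)=q(\phi,\psi)=|w|^2$ and $q(\phi,\chi^2\phi)=0$.
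Hence
\[
q(\chi\phi)=q(\phi,\chi^2\phi)+\int_\R(\chi')^2|\phi|^2\,dx\le\frac CL|w|^2,
\]
and for $w\ne0$,
\[
q\Big(\chi\phi-\frac\psi C\Big)\le\Big(\frac CL-\frac2C+\frac1C\Big)|w|^2<0.
\]
So the linear map $w\mapsto\chi\phi-\psi/C$ is injective, and its range is a
negative subspace of dimension $N$.

\subsection{Proof of Theorem \ref{main_theorem}}\label{proof_section}

Sections \ref{upper} and \ref{lower} give $\Mor(H)=N$. Let $U$ and $\alpha$ be as
in Section \ref{maslov_section} for the pair $(\ell^-,\ell^+_{\mathbf R})$ on
$\bar\Gamma_0$, and put
\[
f(x)=\alpha(x)-\Phi(S(x),-B_+).
\]
Lemmas \ref{ends} and \ref{angles} turn \eqref{winding} into
\[
2\pi\Mas(\ell^-,\ell^+_{\mathbf R};\bar\Gamma_0)=f(+\infty)-f(-\infty).
\]
Away from the conjugate points, $f$ is continuous with values in
$2\pi\mathbb Z$, hence locally constant. The ordered eigenvalues of a symmetric
matrix are Lipschitz functions of the matrix, so \eqref{laurent} yields
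\[
\tr\arctan S(x_j+t)=(\rank P_j)\arctan(1/t)+\mathrm{const}+O(t).
\]
Thus $f$ drops by $2\pi\rank P_j$ at $x_j$, and
$\Mas(\ell^-,\ell^+_{\mathbf R};\bar\Gamma_0)=-N=-\Mor(H)$. \qed

\section{Equations with Constant Convection}\label{convection_section}

As in \cite{BJ95,HLS16}, we substitute $y=e^{sx/2}\phi$. This turns
\eqref{main_s} into $\hat H\phi=\lambda\phi$, where $\hat H=H+s^2/4$ again
satisfies (A1) and (A2). The subspaces that \cite{HLS16} associates with $H_s$
are the images of the subspaces \eqref{spaces} for $\hat H$ under
$\binom uv\mapsto\binom{u}{v+su/2}$, and $\Mor(H_s)$ counts negative eigenvalues
with geometric multiplicity.

\begin{proof}[Proof of Theorem \ref{main_theorem_s}]
The map above adds $\frac s2I$ both to $S$ and to the matrix whose graph is
$\ell^+_{\mathbf R}$. This changes neither the inequalities at $\pm\infty$ nor
the jumps of $\tr\arctan S$. So the computation in Section \ref{proof_section}
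shows that the Maslov index is $-\Mor(\hat H)$.

To compare eigenspaces, let $\operatorname{Re}\lambda<0$, and let $\phi$ solve
the differential equation $\hat H\phi=\lambda\phi$. Choose $\gamma>|s|/2$ with
$\gamma^2<s^2/4-\operatorname{Re}\lambda$. For large $|x|$, wherever $\phi\ne0$,
\[
|\phi|''\ge\operatorname{Re}(\phi'',\phi)/|\phi|\ge\gamma^2|\phi|.
\]
If either $y$ or $\phi$ is in $H^2(\R)$, then $\phi=O(e^{|sx|/2})$. On each tail
the maximum principle then bounds $|\phi|$ by
$Ce^{-\gamma|x|}+\epsilon e^{\gamma|x|}$ for every $\epsilon>0$, with $C$
independent of $\epsilon$. So $\phi$ is $O(e^{-\gamma|x|})$, as are $\phi''$ and
hence $\phi'$, and both $y$ and $\phi$ are in $H^2(\R)$. Therefore
$\ker(H_s-\lambda)\cong\ker(\hat H-\lambda)$. In particular, the eigenvalues of
$H_s$ with negative real part are real, and $\Mor(H_s)=\Mor(\hat H)$.
\end{proof}

\section{An Example}\label{example_section}

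Take $n=1$ and $V=-2\sech^2x$. Here $V_\pm=0$, and $H$ has a resonance at the
edge of its essential spectrum: the bounded solution of \eqref{zero} is
$\tanh x$. So $S(x)=2/\sinh2x$, which has one pole, and $N=1$. This accounts for
the eigenvalue $-1$, whose eigenfunction is $\sech x$.

Since $S$ never vanishes, $\ell^-(x)$ meets $\ell^+_{\mathbf R}=\gr(0)$ only at
$x=\pm\infty$. The number $U=e^{2i\arctan S}$ leaves $1$ clockwise and returns
after one turn. Definition \ref{maslov_def} counts the departure but not the
arrival, so the Maslov index is $-1$.

\end{document}
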